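\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,hmarginratio={1:1}]{geometry}

\numberwithin{equation}{section}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\title[The rate of the superradiant instability]{The rate of the superradiant instability of a Kerr black hole for a scalar field of small mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Klein--Gordon equation with mass $\mu$ outside a subextremal Kerr black hole with mass $M$ and angular momentum $aM$. In the limit $M\mu\to0$ we prove Detweiler's formula for the quasi-bound frequencies, with one half of his original constant. For $a>0$ we also identify the fastest of all growing modes and show that the exact growth exponent of the Cauchy problem is $\frac1{48}aM^7\mu^9(1+\OO(M\mu))$.
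\end{abstract}

\maketitle

\section{Introduction}

Consider a scalar field of mass $\mu>0$ outside a Kerr black hole with parameters $0<a<M$. Waves of low frequency are amplified when they scatter off the hole, and the mass term prevents their escape. The resulting instability was proposed in \cite{DDR} as a version of the black hole bomb of Press and Teukolsky \cite{PT}. Its rate was calculated formally by Zouros and Eardley \cite{ZE} for $M\mu\gg1$ and by Detweiler \cite{Det} for $M\mu\ll1$. Detweiler matched asymptotic expansions and predicted the rate $aM^7\mu^9/24$. Later formal calculations gave half of this value, see \cite{Pani,BCST} and the discussion of the discrepancy in \cite{BXZ}. These formulas underlie the use of black hole spins to constrain light bosons \cite{AD,BCP}. For numerical results we refer to \cite{Dolan}. On the rigorous side, the massless equation has no growing modes \cite{Whiting} and its solutions decay \cite{DRS}. Beyer \cite{Beyer} proved stability for a fixed azimuthal number and large $\mu$. The closest earlier result is due to Shlapentokh-Rothman \cite{SR}, who constructed growing modes on every rotating subextremal Kerr spacetime. He obtains them by perturbing modes of real frequency, which exist only when $\mu$ exceeds the angular velocity of the horizon, and the construction does not give the rate as $\mu\to0$. A small black hole limit for resonances was justified in \cite{HX} in the Schwarzschild--de Sitter case. To our knowledge there has been no proof of Detweiler's formula, nor of the claim that it describes the fastest growth.

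This article proves both statements. On the scale of a bound state the black hole shrinks to a point. We replace it by a rescaled Dirichlet-to-Neumann map and locate the frequencies by Rouch\'e's theorem, a technique used for small inclusions and windows in \cite{AKL,Froehly}. The imaginary part is far smaller than the error of this argument. As is customary in the physics literature, we recover it from the flux through the horizon. The second statement requires control of all frequencies and all angular momenta at once. For this we extend Whiting's transformation \cite{Whiting} to the massive equation and deduce that every growing mode has frequency less than $2\mu$ in modulus. A barrier estimate then disposes of large angular momenta, and a resolvent estimate carries the result over from modes to general solutions. We do not treat the extremal case $a=M$ or the limit $M\mu\to\infty$.

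\section{Statement of the problem and results}

We choose units with $M=1$, so that $\mu$ stands for $M\mu$. Let $0\le a<1$ and put
$$ b:=\sqrt{1-a^2},\quad r_+:=1+b,\quad \Omega_H:=\frac a{2r_+},\quad \Delta:=r^2-2r+a^2,\quad \Sigma:=r^2+a^2\cos^2\theta . $$
Note that $r_+^2+a^2=2r_+$. In Boyer--Lindquist coordinates on $\RR\times(r_+,\infty)\times S^2$ the Klein--Gordon equation is
\begin{equation}\label{eq:KG}
 A\psi_{tt}+\frac{4ar}{\Delta}\psi_{t\phi}+\frac{a^2}{\Delta}\psi_{\phi\phi}-(\Delta\psi_r)_r-\Delta_{S^2}\psi+\mu^2\Sigma\psi=0,
\end{equation}
where
$$ A:=\frac{(r^2+a^2)^2}{\Delta}-a^2\sin^2\theta=\Sigma+2r+\frac{4r^2}{\Delta}. $$
Integrals over $(r_+,\infty)\times S^2$ are taken with respect to $\sin\theta\,\dd r\,\dd\theta\,\dd\phi$. We let $\mathcal H$ be the Hilbert space with norm $\|u\|^2=\int A|u|^2$.

For $\omega\in\CC\setminus((-\infty,-\mu]\cup[\mu,\infty))$ we write $\omega=\omega_R+i\omega_I$ and $\kappa:=\sqrt{\mu^2-\omega^2}$ with $\Re\kappa>0$. The ansatz $\psi=e^{-i\omega t+im\phi}S(\theta)R(r)$, $m\in\ZZ$, leads to
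\begin{align}
 TS&:=-\frac{(\sin\theta\,S')'}{\sin\theta}+\Bigl(\frac{m^2}{\sin^2\theta}+a^2\kappa^2\cos^2\theta\Bigr)S=\lambda S,\label{eq:angular}\\
 (\Delta R')'&+WR=0,\qquad W:=-\kappa^2r^2+2\omega^2r+\frac{(2r\omega-am)^2}{\Delta}-\lambda.\label{eq:radial}
\end{align}

\begin{defi}
A non-zero solution of this form is a \emph{mode} if $e^{im\phi}S$ is smooth on $S^2$, if $R(r)\to0$ as $r\to\infty$, and if $(r-r_+)^{-\xi}R$ is analytic at $r_+$, where
$$ \xi:=-\frac{ir_+(\omega-m\Omega_H)}{b}. $$
It is \emph{growing} if $\omega_I>0$. We denote by $\gamma=\gamma(a,\mu)$ the supremum of $\omega_I$ over all growing modes, and put $\gamma=0$ if there are none.
\end{defi}

The condition at $r_+$ expresses regularity on the future horizon. Complex conjugation replaces $(\omega,m)$ by $(-\overline\omega,-m)$. If $|\omega|\le2\mu$, then $T$ differs from the associated Legendre operator by an operator of norm at most $5\mu^2$. For small $\mu$ its spectrum therefore consists of simple eigenvalues
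\begin{equation}\label{eq:lambda}
 \lambda_{\ell m}=\ell(\ell+1)+\OO(\mu^2),\qquad \ell\ge|m|,
\end{equation}
which are holomorphic in $\omega$.

\medskip
\paragraph{\bf 1st Result (Detweiler's formula):}
For integers $n>\ell\ge|m|$ let
$$ C_{n\ell}:=\frac{2^{4\ell+1}(n+\ell)!}{n^{2\ell+4}(n-\ell-1)!}\Bigl(\frac{\ell!}{(2\ell)!\,(2\ell+1)!}\Bigr)^2,\qquad G_{\ell m}:=\prod_{j=1}^{\ell}\bigl(j^2b^2+a^2m^2\bigr). $$

\begin{theorem}\label{th:main_modes}
Fix $n>\ell\ge|m|$ and $a_0\in(0,1)$. For some $\delta>0$, all small $\mu>0$ and all $a\in[0,a_0]$, the disc of radius $\delta\mu^3$ about $\mu-\mu^3/(2n^2)$ contains exactly one frequency $\omega_{n\ell m}$ of a mode with azimuthal number $m$ and $\lambda=\lambda_{\ell m}$. Uniformly in $a\in[0,a_0]$ we have
\begin{align}
 \Re\omega_{n\ell m}&=\mu-\frac{\mu^3}{2n^2}+\OO(\mu^5),\label{eq:main_re}\\
 \Im\omega_{n\ell m}&=2r_+\bigl(m\Omega_H-\Re\omega_{n\ell m}\bigr)\,C_{n\ell}\,G_{\ell m}\,\mu^{4\ell+5}\bigl(1+\OO(\mu)\bigr).\label{eq:main_im}
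\end{align}
\end{theorem}

The error in \eqref{eq:main_im} is relative, so the formula remains valid at the superradiant threshold $m\Omega_H=\Re\omega$. It agrees with the formal result of \cite{BCST}. There $G_{\ell m}$ is written with $(am-2r_+\omega)^2$ in place of $a^2m^2$, which changes it by a factor $1+\OO(\mu)$.

\medskip
\paragraph{\bf 2nd Result (the rate of the instability):}
The next theorem concerns all modes simultaneously, and arbitrary solutions.

\begin{theorem}\label{th:main_rate}
Fix $a\in(0,1)$. For all small $\mu>0$ we have
\begin{equation}\label{eq:main_rate}
 \gamma(a,\mu)=\Im\omega_{211}=\frac{a}{48}\,\mu^9+\OO(\mu^{10}).
\end{equation}
Every mode whose frequency differs from $\omega_{211}$ and $-\overline{\omega_{211}}$ has $\omega_I\le\gamma/2$. Every solution of \eqref{eq:KG} with smooth, compactly supported Cauchy data at $t=0$ satisfies
\begin{equation}\label{eq:growth}
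 \limsup_{t\to\infty}\frac1t\log\|\psi(t)\|\le\gamma,
\end{equation}
and equality holds for some such data.
\end{theorem}

We begin with the upper half-plane. Theorems \ref{th:cauchy} and \ref{th:whiting} below hold for every $\mu>0$.

\section{The resolvent and the growing modes}

\subsection{The Cauchy problem}
We put
$$ \Omega:=\frac{2ar}{A\Delta},\qquad Q:=\frac1{\sin^2\theta}-\frac{a^2}{\Delta}+A\Omega^2=\frac{\Sigma^2}{A\Delta\sin^2\theta}. $$
From $\max(r^2,2r)(r^2+a^2)\le A\Delta\le(r^2+a^2)^2$ we get
\begin{equation}\label{eq:Omega}
 A\asymp\frac{r^4}\Delta,\qquad Q\ge\frac14,\qquad 0\le\Omega\le\frac{a}{r^2+a^2}\le\Omega_H .
\end{equation}
Let $\mathcal H_m\subseteq\mathcal H$ be the subspace with azimuthal number $m$. Let $h_m\ge0$ be the self-adjoint operator in $\mathcal H_m$ given by the closure of the form
$$ \mathfrak h_m[u]:=\int\Delta|u_r|^2+|u_\theta|^2+(m^2Q+\mu^2\Sigma)|u|^2 $$
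on smooth functions of compact support. On $\mathcal H_m$ equation \eqref{eq:KG} becomes $(\partial_t+im\Omega)^2\psi+h_m\psi=0$, and the stationary operator is
$$ P_m(\omega):=h_m-(\omega-m\Omega)^2: D(h_m)\to\mathcal H_m . $$
By conjugation it suffices to treat $m\ge0$.

We use the conserved energy of $\partial_t+\Omega_H\partial_\phi$ near the horizon and that of $\partial_t$ near infinity, and we pass from one to the other inside a classically forbidden region. Two such energies are also combined in \cite{GGH}. The forbidden region reflects the fact, central to \cite{DRS}, that superradiant frequencies are not trapped. For $s,\varpi\in\RR$ we define the following functions of $(r,\theta)$:
$$ F(s):=Q-A(s-\Omega)^2,\qquad e_\varpi(s):=F(\varpi)+A(s-\varpi)^2 . $$
The next lemma is elementary, and we defer its proof to the appendix.

\begin{lemma}\label{lemma:cut}
Let $a\in(0,1)$. There are $c,d>0$ and a compact interval $I\subseteq(r_+,\infty)$ with the following property. For each $s\in[0,\Omega_H]$ there is $r_s$ with $[r_s-d,r_s+d]\subseteq I$ such that
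\begin{enumerate}
 \item $e_{\Omega_H}(s)\ge c$ for $r\le r_s+d$;
 \item $e_0(s)\ge c$ for $r\ge r_s-d$;
 \item $F(s)\ge c$ for $|r-r_s|\le d$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemma:apriori}
For each $\eta>0$ there is $C>0$ such that for $m\ge0$, $\omega_I\ge\eta$ and $u\in D(h_m)$
\begin{equation}\label{eq:apriori}
 \omega_I^2\|u\|^2+m^2\int|u|^2\le C(1+m+|\omega|)^2\|P_m(\omega)u\|^2+C\int_{r\in I}|u|^2 .
\end{equation}
The last term may be omitted unless $0<\omega_R<m\Omega_H$.
\end{lemma}

\begin{proof}
Write $P=P_m(\omega)$ and let $\mathfrak p$ be its quadratic form. For $m=0$ we have $-\Im(\overline\omega\,\mathfrak p[u])\ge\omega_I|\omega|^2\|u\|^2$, which gives the claim. Let $m\ge1$ and $s:=\omega_R/m$. For a real constant $\varpi$ we expand $(\omega-m\Omega)^2$ in powers of $\omega-m\varpi$ and find
\begin{align}
 -\frac{\Im\bigl((\overline\omega-m\varpi)\,\mathfrak p[v]\bigr)}{\omega_I}
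 &=\mathfrak h_m[v]+\int A\bigl(|\omega-m\varpi|^2-m^2(\Omega-\varpi)^2\bigr)|v|^2\notag\\
 &\ge\omega_I^2\|v\|^2+m^2\int e_\varpi(s)|v|^2 .\label{eq:energy}
\end{align}
By \eqref{eq:Omega} we have $e_0(s)\ge Q$ if $s\ge\Omega_H$, and $e_{\Omega_H}(s)\ge Q$ if $s\le0$. In these cases \eqref{eq:energy} with $v=u$ proves \eqref{eq:apriori} without the last term.

Now let $0<s<\Omega_H$. For a real cut-off function $\chi(r)$ we have
\begin{equation}\label{eq:IMS}
 \mathfrak p[\chi u]=\scal{Pu}{\chi^2u}+\int\Delta\chi'^2|u|^2+2i\Im\int\Delta\chi\chi'u\,\overline{u_r}.
\end{equation}
Choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $r\le r_s-d/2$ and $\chi_2=1$ for $r\ge r_s+d/2$. We apply \eqref{eq:energy} to $\chi_1u$ with $\varpi=\Omega_H$ and to $\chi_2u$ with $\varpi=0$. In both cases $|\omega-m\varpi|/\omega_I\le Cm$. Lemma \ref{lemma:cut} and \eqref{eq:IMS} give
$$ \omega_I^2\|u\|^2+cm^2\int|u|^2\le Cm\|Pu\|\|u\|+C\int_{|r-r_s|\le d/2}\bigl(m^2|u|^2+|u_r|^2\bigr). $$
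Next, $\Re\mathfrak p[v]\ge\int\Delta|v_r|^2+m^2F(s)|v|^2$. We take the real part of \eqref{eq:IMS} for a function $\chi$ which is supported in $|r-r_s|\le d$ and equals $1$ for $|r-r_s|\le d/2$. This bounds the last integral by $C\|Pu\|\|u\|+C\int_{r\in I}|u|^2$. Young's inequality now yields \eqref{eq:apriori}.
\end{proof}

\begin{theorem}\label{th:cauchy}
Let $a\in(0,1)$ and $\mu>0$. For each $\eta>0$ only finitely many pairs $(\omega,m)$ with $\omega_I\ge\eta$ belong to a mode. Every solution with smooth, compactly supported data satisfies \eqref{eq:growth}. If $\gamma>0$, then equality holds for some such data.
\end{theorem}

\begin{proof}
The restriction from $D(h_m)$ to $L_2(I\times S^2)$ is compact. By \eqref{eq:apriori} the operator $P_m(\omega)$ thus has closed range and finite-dimensional kernel for $\omega_I>0$. It is invertible for $\omega=iy$ with $y>m\Omega_H$, since its form is then coercive. Hence it is a holomorphic Fredholm family of index $0$, and its inverse is meromorphic in the upper half-plane.

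We claim that the poles are the frequencies of the growing modes. For such a mode $\Re\xi>0$, and $R$ decays exponentially at infinity. Therefore $e^{im\phi}SR$ lies in the form domain and in $\ker P_m(\omega)$. Conversely, let $0\ne u\in\ker P_m(\omega)$. We use Keldysh's theorem that a bounded perturbation of a self-adjoint operator with trace class resolvent has a complete system of root vectors \cite[Chapter V, \S10]{GK}. It provides a root vector $f$ of $T^*$, for an eigenvalue $\overline\lambda$, such that $R(r):=\scal{u(r,\cdot)}{f}_{L_2(S^2)}$ does not vanish identically. If $f$ is chosen of minimal height, then $R$ solves \eqref{eq:radial}. Since $\int|R|^2r^4\Delta^{-1}\dd r<\infty$, it has the required behaviour at both ends. This proves the claim.

For $\omega_I\ge\eta$ the last term of \eqref{eq:apriori} is absent or can be absorbed, except for finitely many $m$ and a compact set of $\omega$. This gives the finiteness assertion. It also shows that for each $\gamma'>\gamma$
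\begin{equation}\label{eq:resolvent}
 \|P_m(\omega)^{-1}\|_{\mathcal H\to\mathcal H}\le C(1+|m|+|\omega|),\qquad \omega_I\ge\gamma',\quad m\in\ZZ .
\end{equation}

Let $\psi$ have smooth, compactly supported data. Let $\chi(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. By finite speed of propagation $v=\chi\psi$ solves \eqref{eq:KG} with a right-hand side $Af$, where $f$ is smooth and compactly supported in space and time. Each component $v_m$ grows at most exponentially, by Gronwall's inequality for $\|\partial_tv_m\|^2+\mathfrak h_m[v_m]+\|v_m\|^2$. With $\hat f_m(\omega)=\int e^{i\omega t}f_m\,\dd t$ we therefore have, for large $y$,
$$ v_m(t)=\frac1{2\pi}\int_{\omega_I=y}e^{-i\omega t}P_m(\omega)^{-1}\hat f_m(\omega)\,\dd\omega . $$
In horizontal strips $\hat f_m(\omega)$ decays faster than any power of $|m|+|\omega|$. By \eqref{eq:resolvent} we may move the contour to $y=\gamma'$ and sum over $m$. Thus $\|\psi(t)\|\le Ce^{\gamma't}$, and \eqref{eq:growth} follows.

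If $\gamma>0$, then some $P_m^{-1}$ has a pole $\omega_0$ with $\Im\omega_0=\gamma$. By density, $P_m(\omega)^{-1}f$ has a pole at $\omega_0$ for some smooth $f\in\mathcal H_m$ of compact support. For large $\omega_I$ this function equals $\int_0^\infty e^{i\omega t}\psi\,\dd t$, where $\psi$ has the data $(0,f)$. Hence \eqref{eq:growth} cannot be strict for this solution.
\end{proof}

\subsection{The location of the growing modes}
The following bound is independent of $a$, $m$ and $\lambda$. It is proved in the appendix.

\begin{theorem}\label{th:whiting}
Let $a\in[0,1)$ and $\mu>0$. Every growing mode satisfies $|\omega|<2\mu$.
\end{theorem}

Pairing \eqref{eq:angular} with $S$ gives
\begin{equation}\label{eq:lambda_form}
 \lambda=\Lambda+a^2\kappa^2c_S,\qquad \Lambda\ge|m|(|m|+1),\quad 0\le c_S\le1 .
\end{equation}
Hence the flux $J:=\Im(\Delta R'\overline R)$ satisfies
\begin{equation}\label{eq:flux}
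 J'=-2\omega_I\,w\,|R|^2,\qquad w:=\omega_R(r^2+2r+a^2c_S)+\frac{2r(2r\omega_R-am)}{\Delta}.
\end{equation}
We may write $w=2r\Delta^{-1}(\omega_Rg-am)$ with $g:=2r+\Delta(r^2+2r+a^2c_S)/(2r)$. The function $g$ is positive and increasing, and $g\sim r^3/2$ as $r\to\infty$.

For a growing mode $J$ vanishes at both ends, so that $\int w|R|^2\dd r=0$. If $am=0$ this forces $\omega_R=0$. Then $W<0$, which contradicts $\int\Delta|R'|^2\dd r=\int W|R|^2\dd r$. Up to conjugation a growing mode therefore has
\begin{equation}\label{eq:signs}
 m\ge1,\qquad\omega_R>0 .
\end{equation}
From now on we often use the variable $x:=r-1$, in which $\Delta=x^2-b^2$.

\begin{lemma}\label{lemma:tail}
Fix $a\in(0,1)$. There is $C>0$ such that, for small $\mu$, every growing mode with $\Re\lambda\ge10^4$ has $\omega_I\le C\mu^{11}$.
\end{lemma}

\begin{proof}
We assume \eqref{eq:signs} and put $L:=\sqrt{\Re\lambda}\ge100$ and $X:=am/\omega_R$. By Theorem \ref{th:whiting} and \eqref{eq:lambda_form} we have $X\ge a/(2\mu)$, $L\ge m$ and $|\lambda|\le L^2+1$. In particular $X$ is large. The function $w$ changes sign exactly once, at a point $r_*\asymp X^{1/3}$. With $N:=\int|w||R|^2\dd r$ we obtain from \eqref{eq:flux} that
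\begin{equation}\label{eq:Jstar}
 J(r_*)=\omega_IN .
\end{equation}
On $[4,5]$ and on $[X/4,X/2]$ we have $|w|\ge a/r$. These intervals therefore contain points $r_1$ and $r_2$, respectively, with $|R(r_j)|^2\le CN$.

For $4\le r\le X/2$ we have $0<2r\omega_R\le am$ and $\Delta\ge8$. Hence
$$ \Re W\le\omega_R^2(r^2+2r)+\frac{a^2m^2}{\Delta}-L^2\le\frac38m^2+\frac18m^2-L^2\le-\frac{L^2}2 . $$
Thus $v=|R|^2$ satisfies $(\Delta v')'\ge L^2v$ on this interval, while $v=x^{\pm L/2}$ satisfies the reverse inequality. The maximum principle gives, with $x_j=r_j-1$,
$$ |R|^2\le CN\bigl((x_1/x)^{L/2}+(x/x_2)^{L/2}\bigr),\qquad x_1\le x\le x_2 . $$
For $|r-r_*|\le1$ both quotients are at most $X^{-1/4}$, so that $|R|^2\le CNX^{-L/8}$. On the same interval $|W|\le C(r_*^2+L^2)$, and \eqref{eq:radial} yields
$$ |\Delta R'|(r_*)\le C(r_*^2+L^2)\max_{|r-r_*|\le1}|R| . $$
Now \eqref{eq:Jstar} gives $\omega_I\le CL^2X^{2/3-L/8}\le CX^{-11}\le C\mu^{11}$.
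\end{proof}

\section{The Dirichlet-to-Neumann map}

In this section $\ell\ge|m|$ are fixed, $a\in[0,a_0]$, $|\omega|\le2\mu$, $\lambda=\lambda_{\ell m}$, and $\mu$ is small. All estimates are uniform in $a$ and $\omega$. Let $R$ be the solution of \eqref{eq:radial} for which $(r-r_+)^{-\xi}R$ is analytic at $r_+$ with value $1$. Since $\Re\xi=\OO(\mu)$, the Frobenius method shows that $R$ exists. On compact subsets of $(r_+,\infty)$ it depends smoothly on $(a,\mu,\omega,\lambda)$ and holomorphically on $(\omega,\lambda)$.

The function $U:=\sqrt\Delta\,R$ solves $U''=VU$ with $V=-W/\Delta-b^2/\Delta^2$. We put
\begin{equation}\label{eq:ZE}
 Z:=\mu^2-2\kappa^2,\qquad E:=\lambda+(1+b^2)\kappa^2-6\omega^2,\qquad K:=2\omega-am .
\end{equation}
Then
\begin{equation}\label{eq:V}
 V=\kappa^2-\frac{2Zx}{\Delta}+\frac E\Delta-\frac{b^2+4b^2\omega^2+K^2+4\omega Kx}{\Delta^2}.
\end{equation}
The rescaled Dirichlet-to-Neumann map of the region between the horizon and $x$ is the number
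$$ \mathcal D(x):=\frac{xU'(x)}{U(x)} . $$
We compare $U$ with two explicit solutions.

The first is the static solution $U_0=\sqrt\Delta\,R_0$, with potential $V_0$, which is obtained for $\omega=\mu=0$. In this case $\xi=iam/(2b)$, equation \eqref{eq:radial} is Legendre's equation, and
$$ R_0=(2b)^\xi\Bigl(\frac{x-b}{x+b}\Bigr)^\xi\,{}_2F_1\Bigl(-\ell,\ell+1;1+2\xi;\frac{b-x}{2b}\Bigr). $$
The last factor is a polynomial with leading term $(2\ell)!\,(x/2b)^\ell/(\ell!\,(1+2\xi)_\ell)$. Hence $U_0=Bx^{\ell+1}(1+\OO(1/x))$, where the expansion may be differentiated and
\begin{equation}\label{eq:B}
 |B|^{-2}=4^\ell\Bigl(\frac{\ell!}{(2\ell)!}\Bigr)^2G_{\ell m}.
\end{equation}

The second is the regular solution for the Coulomb potential $V_C:=\kappa^2-2Z/x+\ell(\ell+1)/x^2$, namely
\begin{equation}\label{eq:Coulomb}
 U_C:=x^{\ell+1}e^{-\kappa x}\,{}_1F_1(\ell+1-Z/\kappa;2\ell+2;2\kappa x)=x^{\ell+1}\Phi(\kappa^2x^2,Zx).
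\end{equation}
Here $\Phi$ is entire and $\Phi(0,0)=1$. We write $\mathcal D_C:=xU_C'/U_C$ and $\varepsilon:=\mu^2+|\kappa|$. From \eqref{eq:lambda} and \eqref{eq:V} we obtain
\begin{align}
 |V-V_C|&\le C\bigl(\mu^2|x|^{-2}+|x|^{-4}\bigr),&& x\in\CC,\ |x|\ge2,\label{eq:VC}\\
 |V-V_0|&\le C\bigl(\varepsilon x^{-1}+\mu x^{-3}\bigr),&& 2\le x\le1/\varepsilon.\label{eq:V0}
\end{align}

\begin{theorem}\label{th:DtN}
There are constants $x_0\ge2$ and $\delta_0>0$ such that for small $\mu$ and $x_0\le x\le\delta_0/\varepsilon$ the following holds:
\begin{enumerate}
 \item $|U|\asymp|U_C|\asymp x^{\ell+1}$;
 \item $\mathcal D=\mathcal D_C+\OO(\mu^2+1/x)$;
 \item if $|\kappa|\le2\mu^2$, then $U=BU_C\,(1+\OO(\mu+1/x))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $e:=V-\ell(\ell+1)/x^2$. By \eqref{eq:VC} we have $|e|\le C(\varepsilon/x+x^{-4})$ for $2\le x\le1/\varepsilon$. Variation of constants gives
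$$ U(x)=\alpha x^{\ell+1}+\beta x^{-\ell}+\frac1{2\ell+1}\int_{x_0}^x\bigl(x^{\ell+1}y^{-\ell}-x^{-\ell}y^{\ell+1}\bigr)e(y)U(y)\,\dd y , $$
where $\alpha,\beta$ are determined by the Cauchy data at $x_0$. These data differ from those of $U_0$ by $\OO(\mu)$. Choosing first $x_0$ large and then $\mu$ small, we can make $|\alpha-B|+|\beta|x_0^{-2\ell-1}$ as small as we wish. Moreover $\int_{x_0}^{\delta_0/\varepsilon}y|e|\,\dd y\le C(\delta_0+x_0^{-2})$. For small $\delta_0$, Gronwall's inequality therefore shows that $|U/x^{\ell+1}-B|\le|B|/2$. We may also assume that $|U_0|\asymp x^{\ell+1}$ and, by \eqref{eq:Coulomb}, that $|U_C|\asymp x^{\ell+1}$. This proves (1).

The Wronskian $U'U_C-UU_C'$ is bounded at $x_0$ and has the derivative $(V-V_C)UU_C$. By \eqref{eq:VC} it is $\OO(\mu^2x^{2\ell+1}+x^{2\ell})$. Multiplying by $x/(UU_C)$ we obtain (2).

Let $|\kappa|\le2\mu^2$, so that $\varepsilon\le3\mu^2$. The Wronskian of $U$ and $U_0$ is $\OO(\mu)$ at $x_0$, and \eqref{eq:V0} gives in the same way
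$$ (U/U_0)'=\OO\bigl(\mu^2+\mu x^{-2}\log x\bigr). $$
Hence $U=U_0(1+\OO(\mu))$ for $x\le1/\mu$. In this range $U_C=x^{\ell+1}(1+\OO(\mu))$, and (3) follows. For $x\ge1/\mu$ we integrate $(\log(U/U_C))'=(\mathcal D-\mathcal D_C)/x$, starting at $1/\mu$. By (2) the integral is $\OO(\mu+\mu^2\log(1/\mu))=\OO(\mu)$.
\end{proof}

The next identity holds for either sign of $\omega_I$.

\begin{lemma}\label{lemma:flux}
If $R$ belongs to a mode, then
\begin{equation}\label{eq:balance}
 \omega_I\Bigl(2\int_{x_0}^\infty\frac w\Delta\,|U|^2\,\dd x+\OO(1)\Bigr)=2r_+(m\Omega_H-\omega_R).
\end{equation}
\end{lemma}

\begin{proof}
We regard $\omega$ and $\lambda$ as independent parameters. If both are real, then $W$ is real and $J$ is constant. Its value at the horizon is $\Im(2b\xi)=2r_+(m\Omega_H-\omega)$. In general, smooth dependence on the parameters therefore gives
$$ J|_{x=x_0}=2r_+(m\Omega_H-\omega_R)+\OO(|\omega_I|+|\Im\lambda|). $$
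For a mode we have $|\Im\lambda|\le4\mu|\omega_I|$ by \eqref{eq:lambda_form}, and $J\to0$ at infinity. It remains to integrate \eqref{eq:flux} over $x\ge x_0$.
\end{proof}

\section{The asymptotic formulas}

\subsection{Proof of Theorem \ref{th:main_modes}}
We write $\omega=\mu-\mu^3\zeta/2$ with $|\zeta-n^{-2}|\le2\delta$, where $\delta$ is small. Then $\kappa^2=\mu^4\zeta(1+\OO(\mu^2))$, $Z=\mu^2(1+\OO(\mu^2))$ and $|\kappa|\le2\mu^2$. Put $\rho:=\mu^2x$ and $\rho_0:=\delta_0/3$. By \eqref{eq:VC} the equation $U''=VU$ takes the form
\begin{equation}\label{eq:outer}
 \frac{\dd^2u}{\dd\rho^2}=\Bigl(\zeta-\frac2\rho+\frac{\ell(\ell+1)}{\rho^2}+\OO(\mu^2)\Bigr)u,\qquad\rho\ge\rho_0 .
\end{equation}
The error is uniform in $\rho$ and holomorphic in $\zeta$.

Fix $\rho_1>\rho_0$ so large that the real part of the coefficient has a positive lower bound on $[\rho_1,\infty)$. By the Lax--Milgram lemma there is a unique solution $u_+\in H^1(\rho_1,\infty)$ with $u_+(\rho_1)=1$. It is holomorphic in $\zeta$ and depends Lipschitz continuously on the coefficient in $L_\infty$. After continuing it to $\rho_0$ we obtain
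\begin{equation}\label{eq:uplus}
 u_+=u_+^0+\OO(\mu^2)\quad\text{in }H^2(\rho_0,\infty),
\end{equation}
where $u_+^0$ is the corresponding solution without the error term. With $\nu:=\zeta^{-1/2}$, it is a non-zero multiple of the Whittaker function $W_{\nu,\ell+1/2}(2\rho/\nu)$.

The number $\omega$ is the frequency of a mode with $\lambda=\lambda_{\ell m}$ if and only if the holomorphic function
$$ \mathcal F_\mu(\zeta):=\rho_0u_+'(\rho_0)-\mathcal D(\rho_0/\mu^2)\,u_+(\rho_0) $$
vanishes. Theorem \ref{th:DtN} and \eqref{eq:uplus} give $\mathcal F_\mu=\mathcal F_0+\OO(\mu^2)$. Here $\mathcal F_0$ is formed with $u_+^0$ and with the logarithmic derivative of $\rho^{\ell+1}\Phi(\zeta\rho^2,\rho)$, which is a multiple of $M_{\nu,\ell+1/2}(2\rho/\nu)$. Thus $\mathcal F_0$ is the product of a holomorphic function without zeros and of the Wronskian
$$ \mathcal W\{M_{\nu,\ell+1/2},W_{\nu,\ell+1/2}\}=-\frac{\Gamma(2\ell+2)}{\Gamma(\ell+1-\nu)} . $$
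For small $\delta$ its only zero in the closed disc is a simple one at $\zeta=n^{-2}$. By Rouch\'e's theorem $\mathcal F_\mu$ has exactly one zero in the disc, and this zero is $n^{-2}+\OO(\mu^2)$. This proves existence, uniqueness and \eqref{eq:main_re}.

Let $\omega=\omega_{n\ell m}$. For $\zeta=n^{-2}$ the function $u_+^0$ is a multiple of the hydrogen eigenfunction
$$ u_n(\rho):=\rho^{\ell+1}e^{-\rho/n}\,{}_1F_1(\ell+1-n;2\ell+2;2\rho/n). $$
The normalisation integral of the Laguerre polynomials gives
\begin{equation}\label{eq:norm}
 N_n:=\int_0^\infty u_n^2\,\dd\rho=\frac{2n\,(n-\ell-1)!\,((2\ell+1)!)^2}{(n+\ell)!}\Bigl(\frac n2\Bigr)^{2\ell+3}.
\end{equation}
We use part (3) of Theorem \ref{th:DtN} for $\rho\le\rho_0$. For $\rho\ge\rho_0$ the solution is a multiple of $u_+$, and we use \eqref{eq:uplus}. Together these yield
$$ \mu^{2\ell+2}B^{-1}U(\rho/\mu^2)=u_n(\rho)+\OO(\mu)\quad\text{in }L_2(\mu^2x_0,\infty). $$
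Therefore
$$ \mathcal I:=\int_{x_0}^\infty|U|^2\dd x=|B|^2N_n\,\mu^{-4\ell-6}(1+\OO(\mu)). $$
Splitting the integral at $x=\rho_0/\mu^2$ and using part (1) of Theorem \ref{th:DtN}, we also find $\int_{x_0}^\infty x^{-j}|U|^2\dd x=\OO(\mu^{2j}\mathcal I)$ for $j=1,2$. Since $w/\Delta=\omega_R+\OO(\mu x^{-1}+x^{-3})$, the bracket in \eqref{eq:balance} equals
$$ 2|B|^2N_n\,\mu^{-4\ell-5}(1+\OO(\mu)). $$
By \eqref{eq:B} and \eqref{eq:norm} we have $(2|B|^2N_n)^{-1}=C_{n\ell}G_{\ell m}$. This proves \eqref{eq:main_im}. \qed

\subsection{Proof of Theorem \ref{th:main_rate}}
Theorem \ref{th:main_modes} is not uniform in $n$, and it says nothing about frequencies away from the hydrogen levels. The following lemma covers both cases.

\begin{lemma}\label{lemma:compact}
Fix $a\in(0,1)$ and $\ell\ge m\ge1$. Let $\mu_j\to0$, and let $\omega_j$ be the frequency of a growing mode with mass $\mu_j$, azimuthal number $m$ and $\lambda=\lambda_{\ell m}$. Then, along a subsequence, either $\omega_j=\omega_{n\ell m}$ for a fixed $n>\ell$, or $\Im\omega_j=o(\mu_j^{4\ell+5})$.
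\end{lemma}

\begin{proof}
We omit the index $j$ where possible. By Theorem \ref{th:whiting} the results of the previous section apply, and $\varepsilon\to0$. After passing to a subsequence we have $k_j:=\kappa/\varepsilon\to k$ with $\Re k\ge0$. Then both $\mu^2/\varepsilon$ and $Z/\varepsilon$ tend to $z:=1-|k|$.

The function $U$ extends holomorphically to $\CC\setminus(-\infty,b]$. We put $v_j(\rho):=U(\rho/\varepsilon)/U(\delta_0/\varepsilon)$. By \eqref{eq:VC},
\begin{equation}\label{eq:rescaled}
 v_j''=\Bigl(k_j^2-\frac{2Z}{\varepsilon\rho}+\frac{\ell(\ell+1)}{\rho^2}+\OO\bigl(\mu^2|\rho|^{-2}+\varepsilon^2|\rho|^{-4}\bigr)\Bigr)v_j .
\end{equation}
The Cauchy data at $\rho=\delta_0$ converge by part (2) of Theorem \ref{th:DtN}. Hence $v_j$ converges, locally uniformly in $\CC\setminus(-\infty,0]$, to a non-zero multiple of
$$ v(\rho):=\rho^{\ell+1}\Phi(k^2\rho^2,z\rho). $$

Assume first that $k\ne0$. The equation $U''=VU$ has an irregular singular point of rank one at infinity. It has a solution which is asymptotic to $e^{-\kappa x}x^{Z/\kappa}$ throughout the sector $|\arg(\kappa x)|\le\pi$, see \cite[Chapter 7, \S2]{Olver}. Since $U$ decays on the real axis, it is a multiple of this solution. Thus $f_j(t):=v_j(t/k_j)$ tends to $0$ as $t\to+\infty$. By \eqref{eq:rescaled} we have $f_j''=(1+\OO(1/t))f_j$ for $t\ge1$, uniformly in $j$. So $|f_j|^2$ is convex, and hence non-increasing, on an interval $[t_0,\infty)$ independent of $j$. It follows that $v(t/k)$ is bounded on $[t_0,\infty)$.

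Now $v(t/k)$ is a multiple of $t^{\ell+1}e^{-t}\,{}_1F_1(\ell+1-z/k;2\ell+2;2t)$. This function grows exponentially unless $z/k$ is an integer $n>\ell$. Consequently $\kappa/\mu^2\to1/n$ for such an integer. As $\omega_R>0$, we get $\omega=\mu-\mu^3/(2n^2)+o(\mu^3)$. The uniqueness in Theorem \ref{th:main_modes} shows that $\omega_j=\omega_{n\ell m}$ for large $j$.

Assume now that $k=0$. Then $\varepsilon\sim\mu^2$, $\omega_R\sim\mu$, and $v$ is a multiple of $\sqrt\rho\,J_{2\ell+1}(\sqrt{8\rho})$, where $J_{2\ell+1}$ is the Bessel function. It is not square integrable at infinity. Fatou's lemma and part (1) of Theorem \ref{th:DtN} give
$$ \mu^{4\ell+6}\int_{\delta_0/\varepsilon}^\infty|U|^2\,\dd x\to\infty . $$
We have $w/\Delta\ge\omega_R-Cx^{-3}$, which is at least $\mu/2$ for $x\ge1/\mu$. The interval $[x_0,1/\mu]$ contributes at least $-C\mu^{-2\ell}$ to the integral in \eqref{eq:balance}. Hence $\mu^{4\ell+5}$ times the bracket in \eqref{eq:balance} tends to infinity. The right-hand side of \eqref{eq:balance} is bounded, and so $\omega_I=o(\mu^{4\ell+5})$.
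\end{proof}

We can now finish the proof. We have $G_{11}=1$ and $2r_+\Omega_H=a$. Theorem \ref{th:main_modes} therefore gives, for each fixed $n\ge2$,
$$ \Im\omega_{n11}=a\,C_{n1}\,\mu^9(1+\OO(\mu)),\qquad C_{n1}=\frac29\cdot\frac{n^2-1}{n^5}. $$
The sequence $C_{n1}$ is decreasing, $C_{21}=1/48$, and $C_{31}/C_{21}=256/729<1/2$.

Suppose that for a sequence $\mu_j\to0$ there are modes with $\Im\omega_j>\frac12\Im\omega_{211}$ whose frequencies differ from $\omega_{211}$ and $-\overline{\omega_{211}}$. We may assume \eqref{eq:signs}. Lemma \ref{lemma:tail} shows that $\Re\lambda<10^4$ for large $j$. By Theorem \ref{th:whiting} and \eqref{eq:lambda} we may pass to a subsequence along which $\lambda=\lambda_{\ell m}$ with fixed $\ell\ge m\ge1$. The second alternative in Lemma \ref{lemma:compact} is impossible. So $\omega_j=\omega_{n\ell m}$ for a fixed $n$ along a further subsequence. Then \eqref{eq:main_im} forces $\ell=m=1$, and the values of $C_{n1}$ force $n=2$. This is a contradiction.

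We have proved \eqref{eq:main_rate} and the bound for the remaining modes. The statements about the Cauchy problem follow from Theorem \ref{th:cauchy}. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lemma:cut}}
Put $k:=(r^2+a^2)s-a$ and $y:=1-as\sin^2\theta$. Since $2a\Omega_H=1-b$, we have $y\ge1/2$ for $s\in[0,\Omega_H]$. Expanding the squares gives the first of the identities
$$ F(s)=\frac{y^2}{\sin^2\theta}-\frac{k^2}\Delta,\qquad A(s-\Omega)=ay+\frac{(r^2+a^2)k}\Delta , $$
and differentiation in $s$ gives the second. Moreover,
$$ e_\varpi(s)=F(s)+2A(s-\Omega)(s-\varpi). $$
The first identity shows that $F(\Omega_H)\ge1/8$ near the horizon and that $F(0)\ge1/2$ for $r\ge3$. As $e_\varpi(s)\ge F(\varpi)$, condition (1) holds near the horizon and condition (2) holds near infinity, whatever the value of $s$.

On compact sets of $(r,s)$ the functions $F(s)$ and $e_\varpi(s)$ differ from $\sin^{-2}\theta$ by uniformly continuous functions. By the compactness of $[0,\Omega_H]$ it therefore suffices to find, for each single $s$, a point $r_s>r_+$ for which (1)--(3) hold with $d=0$ and some $c>0$.

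For $s=0$ we have $e_{\Omega_H}(s)\ge Q$, and we take $r_s=4$. For $s=\Omega_H$ we have $e_0(s)\ge Q$, and we take $r_s$ close to $r_+$. For $0<s<\Omega_H$ let $\Omega_c:=a/(r^2+a^2)$ and define $r_s$ by $\Omega_c(r_s)=s$. At $r_s$ we have $k=0$ and thus $F(s)\ge1/4$. For $r\ge r_s$ we have $\Omega\le\Omega_c\le s$, so that $e_0(s)\ge Q$. For $r\le r_s$ we have $s\le\Omega_c\le\Omega_H$. With $y$ evaluated at $\Omega_c$, so that $y\ge1-a\Omega_c$, it follows that
$$ e_{\Omega_H}(s)\ge e_{\Omega_H}(\Omega_c)=\frac{y^2}{\sin^2\theta}-2ay(\Omega_H-\Omega_c)\ge y(1-2a\Omega_H)\ge\frac b2 . $$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{th:whiting}}
We adapt the integral transformation of Whiting \cite{Whiting}. It exchanges two parameters of the radial equation, a point of view developed in \cite{CTdC}.

Suppose that a growing mode has $|\omega|\ge2\mu$. With the notation \eqref{eq:ZE} we put
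$$ p:=i\kappa,\qquad\sigma:=2\omega,\qquad\tau:=\frac Kb,\qquad\beta:=\frac Zp=2p+\frac{\mu^2}p . $$
Then $p^2=\omega^2-\mu^2$ and $|p|^2\ge3\mu^2$, and $p,\sigma,\tau,\beta$ all have positive imaginary part. We have
\begin{equation}\label{eq:Wsym}
 W=p^2\Delta+2p\beta x+\frac{(\sigma x+\tau b)^2}{\Delta}-\sigma^2-E .
\end{equation}
With $z:=(x-b)/(2b)$ and $q:=2bp$, equation \eqref{eq:radial} becomes $(z(1+z)R_z)_z+WR=0$, where
$$ W=q^2z(1+z)+q\beta(1+2z)+\frac{(\sigma+\tau)^2}{4z}-\frac{(\sigma-\tau)^2}{4(1+z)}-E . $$
Note that $\xi=-i(\sigma+\tau)/2$. We put $\tilde\xi:=-i(\sigma+\beta)/2$ and write
$$ R=\Theta f,\qquad\Theta(z):=e^{iqz}z^\xi(1+z)^{-i\sigma-\xi}. $$
The function $f$ is analytic at $0$, and $f,f'$ grow at most polynomially at infinity. It solves $\mathcal Lf=0$, where
\begin{align*}
 \mathcal Lf&:=\Theta^{-2}\bigl(\Theta^2z(1+z)f'\bigr)'+\bigl(c_0+2iq(1+2\tilde\xi)z\bigr)f,\\
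 c_0&:=iq\bigl(1-i(\sigma+\tau+\beta)\bigr)-i\sigma(1-i\sigma)-E .
\end{align*}
Let $\tilde W$, $\tilde\Theta$ and $\tilde{\mathcal L}$ be obtained by exchanging $\tau$ and $\beta$ while keeping $p,\sigma,E$ fixed. This exchanges $\xi$ and $\tilde\xi$ and leaves $c_0$ unchanged. A direct calculation gives
\begin{align*}
 e^{-2iqyz}\mathcal L_ze^{2iqyz}&=c_0-4q^2y(1+y)z(1+z)\\
 &\quad+2iq\bigl((1+2\xi)y+(1+2\tilde\xi)z+(2-2i\sigma)yz\bigr).
\end{align*}
The right-hand side is invariant under the exchange of $(y,\xi)$ and $(z,\tilde\xi)$. Hence $\mathcal L_ze^{2iqyz}=\tilde{\mathcal L}_ye^{2iqyz}$. We define
$$ \tilde f(y):=\int_0^\infty e^{2iqyz}\,\Theta(z)^2f(z)\,\dd z . $$
Since $\Im q>0$ and $\Re\xi>0$, this function is holomorphic near $[0,\infty)$, and $\tilde f,\tilde f'$ are bounded on $[0,\infty)$. It does not vanish identically, by the injectivity of the Laplace transform. Two integrations by parts, in which the boundary terms vanish, show that $\tilde{\mathcal L}\tilde f=0$.

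Thus $\tilde R:=\tilde\Theta\tilde f$, as a function of $x=b(1+2y)$, solves $(\Delta\tilde R')'+\tilde W\tilde R=0$ on $(b,\infty)$. It decays exponentially at infinity, and $\Re\tilde\xi>0$. We may therefore integrate by parts and obtain
\begin{equation}\label{eq:whiting}
 \frac1p\int_b^\infty\Delta|\tilde R'|^2\,\dd x=\int_b^\infty\frac{\tilde W}p\,|\tilde R|^2\,\dd x .
\end{equation}
The left-hand side has negative imaginary part. On the other hand, \eqref{eq:ZE} and \eqref{eq:Wsym} give
$$ \frac{\tilde W}p=p(\Delta+1+b^2)+2\tau x-\frac\lambda p+\frac{2\omega^2}p+\frac1\Delta\Bigl(\frac{4\omega^2}p\,x^2+\frac{2\sigma\beta}p\,bx+\frac{\beta^2}p\,b^2\Bigr). $$
The first two terms have positive imaginary part. By \eqref{eq:lambda_form} we have $-\lambda/p=-\Lambda/p+a^2c_Sp$, whose imaginary part is non-negative. For the remaining terms we use
$$ \frac{\omega^2}p=p+\frac{\mu^2}p,\qquad\frac{\sigma\beta}p=4\omega+\frac{\mu^2}{\omega-\mu}+\frac{\mu^2}{\omega+\mu},\qquad\frac{\beta^2}p=4p+\frac{4\mu^2}p+\frac{\mu^4}{p^3}. $$
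We have $|\Im p^{-j}|\le j|p|^{-j-1}\Im p$, $|p|^2\ge3\mu^2$ and $|\omega\pm\mu|\ge\mu$. The imaginary parts of these three numbers are therefore at least $\frac23\Im p$, $2\omega_I$ and $\frac73\Im p$, respectively. Hence $\Im(\tilde W/p)>0$ on $(b,\infty)$, which contradicts \eqref{eq:whiting}. \qed

\end{document}
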